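\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof that Greedy Trees are Nash-Stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lenzner~[WINE'12] showed that in the \textsc{Sum} version of the network creation game of Fabrikant et al.~[PODC'03], a tree is a Nash equilibrium as soon as no agent profits from buying, deleting or swapping a single edge. We give a short, self-contained proof of this theorem. It rests on one inequality: in such a tree, an agent who is attached to a subtree at a non-leaf vertex gains at most the edge price from any further edge into that subtree. The proof needs neither medians nor any analysis of optimal strategies, and it works for every non-decreasing function of the distances. We also include a direct proof of Lenzner's companion theorem, that greedy equilibria of any shape are $3$-approximate Nash equilibria. That proof condenses known arguments from facility location.
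\end{abstract}

\section{Introduction}
When a network is built by its own nodes, each node weighs the price of her links against her distance to everybody else. The outcome is a Nash equilibrium if nobody can do better with a different set of links. This is a demanding condition. An agent has exponentially many alternatives, and finding the best one is NP-hard~\cite{Fab03}. It is much easier to ask only whether changing \emph{one} link helps. Networks which pass this weaker test were named \emph{greedy equilibria} by Lenzner~\cite{L12}, who proved that on trees the two tests agree.

This cannot be explained by looking at one agent in isolation: even in a tree, an agent may have no profitable single move and still play sub-optimally~\cite{L12}. So what exactly does the stability of the \emph{other} agents contribute? In this paper we show that it contributes a single inequality, from which the theorem follows directly.

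\subsection{Model and Definitions}
We study the \textsc{Sum} version of the network creation game~\cite{Fab03}. It is given by a finite set $V$ of agents and an edge price $\alpha>0$. Each agent $u$ selects a strategy $S_u\subseteq V\setminus\{u\}$ and thereby buys, or \emph{owns}, the edges $\{u,v\}$ with $v\in S_u$. The bought edges form an undirected graph $G$ on $V$, and we write $(G,\alpha)$ for this network together with its ownership. Agent $u$ has cost
\[
 c(u)=\alpha|S_u|+\sum_{w\neq u}d_G(u,w),
\]
where $d_G$ is the graph distance. The cost is infinite if $G$ is disconnected. Let $c^*(u)$ be the least cost which $u$ can obtain while all other strategies stay fixed. A network is in \emph{$\beta$-approximate} \textsc{Sum}-NE if $c(u)\le\beta c^*(u)$ for every agent $u$. For $\beta=1$ it is in Nash equilibrium, or \textsc{Sum}-NE.

We write $Z_u=\{v\mid u\in S_v\}$, so that the neighbors of $u$ are $S_u\cup Z_u$. For a real number $t$ let $t^+=\max\{t,0\}$.

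\subsection{Related Work}
Both theorems of this paper are due to Lenzner~\cite{L12}. His proof of the tree theorem~\cite[Section~3.1]{L12} is the only one we know of. It shows that every owned edge ends in a $1$-median of the subtree it leads to. It then studies a best strategy of an agent $u$ with the fewest edges. Using the characterization of tree medians by branch sizes~\cite{KH79}, it shows that the new endpoints of $u$ occupy at least two branches at the median. A further lemma shows that the endpoint nearest to the median is not a leaf. Finally, a neighbor of that endpoint profits from copying all of $u$'s edges into another branch, and a lemma on multiple purchases turns this into a single move. We keep two ideas from this proof: a neighbor of an endpoint can stand in for $u$, and an edge can be moved off a leaf at no loss.

For general networks, Lenzner~\cite[Section~3.2]{L12} obtains the factor $3$ by a reduction to metric facility location, whose locality gap was determined by Arya et al.~\cite{Arya04}. Bil\`o et al.~\cite{BFLM19} use the same route for a weighted version of the game. Gupta and Tangwongsan~\cite{GT08} simplified the analysis of Arya et al.\ by sending a client to the open facility nearest to her optimal facility. Recently, Friggstad and Wu~\cite{FW26} showed, in a more general setting with matroid constraints, that no swaps are needed if the opening costs are uniform. They set aside at most as many open facilities as the optimum has, and bound the cost of the others by deletions and supermodularity.

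\subsection{Our Contribution}
Our main contribution is the proof of the tree theorem in Section~\ref{sec_tree}. The new observation is that the stand-in argument applies to \emph{every} pair of vertices $a,b$, provided only that $a$ is not a leaf (Lemma~\ref{lem_key}). Their position relative to a median is irrelevant, and they need not belong to a good strategy. Hence an arbitrary strategy can be cut down to one edge per subtree, where a swap finishes the argument. This removes the medians, the lemma on branches and all extremal choices of strategies and endpoints. It also extends the theorem to a larger class of cost functions (Remark~\ref{rem_phi}).

In Section~\ref{sec_general} we prove the factor $3$ directly in the network, with no reduction, no swaps and no appeal to supermodularity. The ideas there are those of~\cite{Arya04,GT08,FW26}, and we claim only the shorter presentation. Neither of our proofs relies on an outside result. We do not treat the lower bounds of~\cite{L12} or its results on the \textsc{Max} version.

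\section{Greedy Moves and Greedy Equilibria}
A \emph{greedy move} of agent $u$ adds one vertex to $S_u$ (a \emph{purchase}), removes one vertex from $S_u$ (a \emph{deletion}), or replaces one vertex of $S_u$ by another (a \emph{swap}).

\begin{definition}[Greedy Equilibrium~\cite{L12}]
A connected network $(G,\alpha)$ is in \textsc{Sum}-GE if no greedy move strictly lowers the cost of the agent who makes it.
\end{definition}

\noindent Connectedness is implicit in~\cite{L12}. Without it, the edgeless network on three agents would be stable merely because all costs stay infinite, and no approximation guarantee could hold.

An agent who pays for an edge which its other endpoint also buys saves $\alpha$ by deleting it. Thus $S_u\cap Z_u=\emptyset$ whenever $u$ has finite cost and no profitable deletion. For the same reason, we only need to consider alternative strategies of $u$ which are disjoint from $Z_u$.

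\section{The Stability of Sum Greedy Equilibria}

\subsection{Tree Networks}\label{sec_tree}
We begin with the main theorem.

\begin{theorem}[Lenzner~\cite{L12}]\label{thm_tree}
Every tree network $(T,\alpha)$ in \textsc{Sum}-GE is in \textsc{Sum}-NE.
\end{theorem}

\noindent In this subsection $d$ is the distance in $T$, and $d(Y,w)=\min_{y\in Y}d(y,w)$. A vertex is \emph{inner} if it has at least two neighbors in $T$. The following lemma is the only place where purchases are used.

\begin{lemma}\label{lem_key}
Let $(T,\alpha)$ be a tree network in \textsc{Sum}-GE. For every inner vertex $a$ and every vertex $b\neq a$,
\[
 \sum_{w\in V}\bigl(d(a,w)-d(b,w)\bigr)^+\le\alpha .
\]
\end{lemma}

\begin{proof}
Since $a$ is inner, it has a neighbor $z$ outside the component of $T-a$ which contains $b$. Let agent $z$ buy the edge $\{z,b\}$. If $d(b,w)<d(a,w)$, then the path from $b$ to $w$ avoids $a$. So $w$ lies in the component of $b$, and $d(z,w)=1+d(a,w)$. The purchase lowers this distance to at most $1+d(b,w)$, and it increases no distance. Hence $z$ saves at least the stated sum in distance cost. As the purchase is not profitable, the sum is at most $\alpha$.
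\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tree}]
Fix an agent $u$. For a component $C$ of $T-u$ and a non-empty set $Y\subseteq C$, let
\[
 f_C(Y)=\alpha|Y|+\sum_{w\in C}\bigl(1+d(Y,w)\bigr).
\]
We first claim that
\begin{equation}\label{eq_one}
 f_C(Y)\ge f_C(\{a\})\qquad\text{for every inner vertex }a\in Y.
\end{equation}
Indeed, the distance $d(Y,w)$ is attained either at $a$ or at some $b\in Y\setminus\{a\}$, so Lemma~\ref{lem_key} gives
\[
 \sum_{w\in C}\bigl(d(a,w)-d(Y,w)\bigr)
 \le\sum_{b\in Y\setminus\{a\}}\ \sum_{w\in C}\bigl(d(a,w)-d(b,w)\bigr)^+
 \le\alpha(|Y|-1).
\]

Now let $u$ play any strategy $X$ of finite cost which is disjoint from $Z_u$. Her neighborhood $X\cup Z_u$ meets every component $C$ of $T-u$, and her cost is
\begin{equation}\label{eq_cost}
 \sum_C f_C\bigl((X\cup Z_u)\cap C\bigr)-\alpha|Z_u| .
\end{equation}
Fix $C$, let $Y=(X\cup Z_u)\cap C$, and let $x$ be the unique vertex of $C$ adjacent to $u$ in $T$. For the current strategy $S_u$, the term of $C$ in~\eqref{eq_cost} is $f_C(\{x\})$. So it suffices to show $f_C(Y)\ge f_C(\{x\})$. This is trivial if $C=\{x\}$. Assume therefore that $|C|\ge2$, which makes $x$ inner.

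If $x$ owns the edge $\{u,x\}$, then $x\in Y$ and we apply~\eqref{eq_one} with $a=x$.

If $u$ owns the edge, then we may assume that $Y$ contains an inner vertex. For suppose that $Y$ consists of leaves of $T$, and replace one of them, $y$, by its neighbor $a$. Since $|C|\ge 2$, the vertex $a$ lies in $C$ and is inner, so it was not in $Y$. The distances of $y$ and $a$ from the set change from $0,1$ to $1,0$, and every other vertex is closer to $a$ than to $y$. Thus the replacement does not increase $f_C(Y)$. With an inner vertex $a\in Y$ we obtain
\[
 f_C(Y)\ge f_C(\{a\})\ge f_C(\{x\}),
\]
first by~\eqref{eq_one}, and then because $u$ does not profit from swapping $\{u,x\}$ for $\{u,a\}$.
\end{proof}

\begin{remark}\label{rem_phi}
Theorem~\ref{thm_tree} remains true if the cost in a connected network is $\alpha|S_u|+\sum_{w\ne u}\varphi(d_G(u,w))$ for any non-decreasing real function $\varphi$. Use $\varphi(1+d(Y,w))$ as the summand of $f_C$, and $\bigl(\varphi(1+d(a,w))-\varphi(1+d(b,w))\bigr)^+$ as the summand in Lemma~\ref{lem_key}. The latter is positive only if $d(b,w)<d(a,w)$, so the lemma and~\eqref{eq_one} follow as before. Replacing a leaf exchanges the two terms $\varphi(1)$ and $\varphi(2)$ and increases no other term. The rest of the proof is unchanged.
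\end{remark}

\subsection{Non-Tree Networks}\label{sec_general}
In a greedy equilibrium with cycles, an agent may be able to improve by a factor arbitrarily close to $\frac32$~\cite{L12}. The next theorem bounds this factor from above.

\begin{theorem}[Lenzner~\cite{L12}]\label{thm_three}
If $(G,\alpha)$ is in \textsc{Sum}-GE, then it is in $3$-approximate \textsc{Sum}-NE.
\end{theorem}

\noindent As in~\cite{Arya04}, we bound the two parts of the cost separately. The detour in the second step is that of~\cite{GT08}, and the set $K$ corresponds to the facilities set aside in~\cite{FW26}.

\begin{proof}
Fix an agent $u$, let $S^*$ be a best strategy for her, and let $G^*$ be the network it induces. Then $G^*$ is connected and $G^*-u=G-u$. For each $w\neq u$ fix shortest paths $P_w$ in $G$ and $P^*_w$ in $G^*$ from $u$ to $w$. Let $\ell(w)$ and $\ell^*(w)$ be their lengths, and let $p(w)\in S_u\cup Z_u$ and $p^*(w)\in S^*\cup Z_u$ be their first vertices after $u$. Put $D=\sum_{w\ne u}\ell(w)$ and $D^*=\sum_{w\ne u}\ell^*(w)$.

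\emph{Distance cost.} Let $v\in S^*$. Once the edge $\{u,v\}$ is present, so are all paths $P_w^*$ with $p^*(w)=v$. This edge is either in $G$ already or not worth buying, so
\[
 \sum_{w:\,p^*(w)=v}\bigl(\ell(w)-\ell^*(w)\bigr)\le\alpha .
\]
If $p^*(w)\in Z_u$, then $P^*_w$ lies in $G$ and $\ell(w)\le\ell^*(w)$. Summing gives $D\le D^*+\alpha|S^*|=c^*(u)$.

\emph{Edge cost.} Let $K=\{p(v)\mid v\in S^*\}$, and let $u$ delete an edge $\{u,s\}$ with $s\in S_u\setminus K$. This destroys only the paths $P_w$ with $p(w)=s$. Take such a $w$ and put $v=p^*(w)$. The path $P_v$ survives, because $p(v)\in K$ if $v\in S^*$, and $p(v)=v\notin S_u$ if $v\in Z_u$. The part of $P^*_w$ between $v$ and $w$ lies in $G-u$ and has length less than $\ell^*(w)$. In particular $\ell(v)\le\ell(w)+\ell^*(w)$. Going via $v$, agent $u$ therefore still reaches $w$ within distance
\[
 \ell(v)+\ell^*(w)\le\ell(w)+2\ell^*(w).
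\]
The deletion is not profitable, so $\alpha\le2\sum_{w:\,p(w)=s}\ell^*(w)$. Summing over $s\in S_u\setminus K$ and using $|K|\le|S^*|$ gives $\alpha|S_u|\le\alpha|S^*|+2D^*\le2c^*(u)$.

Together, $c(u)=\alpha|S_u|+D\le3c^*(u)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Arya04}
V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit.
\newblock Local search heuristics for $k$-median and facility location problems.
\newblock {\em SIAM J. Comput.}, 33(3):544--562, 2004.

\bibitem{BFLM19}
D.~Bil\`o, T.~Friedrich, P.~Lenzner, and A.~Melnichenko.
\newblock Geometric network creation games.
\newblock In {\em SPAA}, 2019. Full version: arXiv:1904.07001.

\bibitem{Fab03}
A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H. Papadimitriou, and S.~Shenker.
\newblock On a network creation game.
\newblock In {\em PODC}, pages 347--351, 2003.

\bibitem{FW26}
Z.~Friggstad and P.~Wu.
\newblock Facility location with customer incompatibilities.
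\newblock arXiv:2611.00604, 2026.

\bibitem{GT08}
A.~Gupta and K.~Tangwongsan.
\newblock Simpler analyses of local search algorithms for facility location.
\newblock arXiv:0809.2554, 2008.

\bibitem{KH79}
O.~Kariv and S.~L. Hakimi.
\newblock An algorithmic approach to network location problems. II: The $p$-medians.
\newblock {\em SIAM J. Appl. Math.}, 37(3):539--560, 1979.

\bibitem{L12}
P.~Lenzner.
\newblock Greedy selfish network creation.
\newblock In {\em WINE}, volume 7695 of {\em LNCS}. Springer, 2012. Section numbers refer to the full version, arXiv:1210.7970.

\end{thebibliography}

\end{document}
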